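\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[3]
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1}.\ }{\hfill$\Box$\par\bigskip}

\title{The Non-dissipative Limit of the Kinetic DNLS\\ in the Critical Space $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit $\beta\uparrow0$ in the \emph{kinetic derivative nonlinear Schr\"odinger equation}
\[ \partial_t u-i\partial_x^2u=\alpha\partial_x\bigl(|u|^2u\bigr)+\beta\partial_x\bigl[H\bigl(|u|^2\bigr)u\bigr] \]
on the torus and on the real line, where $H$ is the Hilbert transform.
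Kishimoto and Tsutsumi asked whether the solutions converge to those of the derivative NLS ($\beta=0$).
Their low-regularity theory on the torus rests on a parabolic smoothing effect which disappears in this limit.

We prove convergence in $C([0,T];L^2)$ for every $T>0$, assuming only that the initial data converge in $L^2$.
This space is scaling critical, and no restriction is put on the size of the data.
In particular, there is no anomalous dissipation.
On the torus, for $\alpha\neq0$, we also show that the solutions stay near a compact isospectral set of the derivative NLS for times $o(|\beta|^{-1})$.
The proof regards the kinetic term as a small curvature in the Lax pair and identifies the limit by Liouville theorems in the spectral parameter.
\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{kinetic derivative nonlinear Schr\"odinger equation} (KDNLS) on $\mathcal M=\mathbf T:=\mathbf R/2\pi\mathbf Z$ or $\mathcal M=\mathbf R$:
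\begin{alignat}{2}
\partial_tu-i\partial_x^2u&=\alpha\partial_x\bigl(|u|^2u\bigr)+\beta\partial_x\bigl[H\bigl(|u|^2\bigr)u\bigr],&\qquad&t>0,\ x\in\mathcal M,\label{kdnls}\\
u(0,x)&=\phi(x),&&x\in\mathcal M.\label{ic}
\end{alignat}
Here $\alpha\in\mathbf R$, $\beta\le0$, and $H$ is the Hilbert transform.
The equation describes Alfv\'en waves in a collisionless plasma, and the nonlocal term accounts for the energy absorbed by resonant ions (see \cite{MW}).
The $L^2$ norm is invariant under the natural scaling, and smooth solutions obey
\begin{equation}\label{L2law}
\|u(t)\|_{L^2}^2+|\beta|\int_0^t\bigl\|D_x^{\frac12}\bigl(|u(t')|^2\bigr)\bigr\|_{L^2}^2\,dt'=\|\phi\|_{L^2}^2,\qquad D_x=|\partial_x|.
\end{equation}
For $\beta=0$ we obtain the \emph{derivative nonlinear Schr\"odinger equation} (DNLS), which is completely integrable (Kaup and Newell \cite{KN}).
We write $S_\beta(t)\phi$ for the solution of \eqref{kdnls}--\eqref{ic}.

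Let us review what is known for fixed $\beta$.
For $\beta<0$, Kishimoto and Tsutsumi \cite{KT} found that the resonant part of the kinetic term on $\mathbf T$ acts as the parabolic operator $\frac{\beta}{2\pi}\|u\|_{L^2}^2D_x$.
They used it to construct small global solutions in $H^s(\mathbf T)$, $s>1/2$, and in \cite{KTg} they proved global well-posedness in $H^s(\mathbf T)$ for all $s>1/4$ and all data.
Kishimoto and Lee \cite{KL} proved global well-posedness in $H^2(\mathbf R)$, with persistence of higher regularity.

For $\beta=0$, local well-posedness in $H^s$, $s\ge1/2$, is due to Takaoka \cite{Tak} on $\mathbf R$ and to Herr \cite{H} on $\mathbf T$.
Below $H^{1/2}$ the solution map is not uniformly continuous on bounded sets (see \cite{BL}), and the known results use integrability.
On $\mathbf R$, DNLS is globally well-posed in $H^s$ for $s\ge1/2$ by Bahouri and Perelman \cite{BP}, and in $L^2$ by Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HKNV}.
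On $\mathbf T$, Killip, Ntekoume and Vi\c{s}an \cite{KNV} treated $H^{1/6}$ data with $|\alpha|\|\phi\|_{L^2}^2<4\pi$; for large data see the recent work \cite{BP2}.

The subject of this paper is the relation between the two equations.
In \cite[Remark~1.2 (ii)]{KT} it was asked whether $S_\beta(t)\phi$ converges to $S_0(t)\phi$ as $\beta\to0$.
For $s>3/2$ the energy method gives convergence as long as the DNLS solution stays regular.
The question was taken up again in \cite[Section~1]{KTg}, where a positive answer is expected for $s\ge1/2$ and the range $s<1/2$ is singled out as substantially harder.
Indeed, in this range the parabolic estimates degenerate with $\beta$, and the limit equation has no Lipschitz stability theory.
Moreover, the kinetic term destroys the conservation laws on which the theory of DNLS is built; an unsuccessful attempt to adapt them to KDNLS is reported in \cite[Section~1]{KTs}.

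Our main theorem justifies the limit at the critical regularity, for data of any size.

\begin{thm}\label{main}
Let $\mathcal M=\mathbf T$ or $\mathbf R$, and let $\alpha\in\mathbf R$.
The DNLS flow $S_0$ is global on $H^\infty(\mathcal M)$ and extends continuously to a map $L^2(\mathcal M)\to C([0,T];L^2(\mathcal M))$ for every $T>0$.
For any $u_0\in L^2(\mathcal M)$ and $T,\varepsilon>0$, there exists $\delta>0$ such that
\begin{equation}\label{conv}
\sup_{0\le t\le T}\|S_\beta(t)\phi-S_0(t)u_0\|_{L^2}\le\varepsilon
\end{equation}
whenever $-\delta<\beta\le0$, $\phi\in H^\infty(\mathcal M)$ and $\|\phi-u_0\|_{L^2}<\delta$.
\end{thm}

The first assertion only serves to define the limit.
On $\mathbf R$ we take it from \cite{BP,HKNV}, and on $\mathbf T$ it is obtained in the course of the proof.
The point of \eqref{conv} is that no relation is imposed between $\beta$ and the higher norms of $\phi$.
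It therefore passes to all strong or weak limits of the smooth solutions to which it applies, whether or not these limits are unique.
In particular, it holds for all solutions constructed in \cite{KT,KTg,KL}.

\begin{cor}\label{cor}
Let $u_0\in H^s(\mathbf T)$ with $s>1/4$, or $u_0\in H^2(\mathbf R)$, and put $u_\beta(t)=S_\beta(t)u_0$.
Then, for every $T>0$, as $\beta\uparrow0$,
\[ u_\beta\to S_0(\cdot)u_0\ \text{ in }C([0,T];L^2),\qquad|\beta|\int_0^T\bigl\|D_x^{\frac12}\bigl(|u_\beta|^2\bigr)\bigr\|_{L^2}^2\,dt\to0.\]
\end{cor}

We use the kinetic term only through \eqref{L2law}.
Accordingly, we shall prove a stability theorem for the more general equation
\begin{equation}\label{pert}
\partial_tu-i\partial_x^2u=\alpha\partial_x\bigl(|u|^2u\bigr)+\partial_x(Wu),\qquad W\text{ real-valued}.
\end{equation}
By a smooth solution we mean one with $u,W\in C([0,T];H^\infty(\mathcal M))$.

\begin{thm}\label{stab}
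Let $u_0\in L^2(\mathcal M)$, and let $u_n$ be smooth solutions of \eqref{pert} on $[0,T]$ with $W=W_n$.
Assume that
\begin{equation}\label{data}
u_n(0)\to u_0\ \text{ in }L^2,\qquad\limsup_{n\to\infty}\ \sup_t\|u_n(t)\|_{L^2}\le\|u_0\|_{L^2},
\end{equation}
and that $W_n\to0$ in $L^4((0,T);L^2)$.
Then $u_n$ converges in $C([0,T];L^2)$, and the limit depends only on $u_0$ and $\alpha$.
\end{thm}

All norms in these hypotheses are scale invariant.
On the torus, part of the integrable structure survives for a much longer time.

\begin{thm}\label{long}
Let $\mathcal M=\mathbf T$, $\alpha\ne0$ and $u_0\in L^2(\mathbf T)$.
The isospectral set $\mathcal I(u_0)$ defined in Section~\ref{sec:rot} is a compact subset of the sphere $\{\|q\|_{L^2}=\|u_0\|_{L^2}\}$.
If $\phi_n\in H^\infty(\mathbf T)$, $\phi_n\to u_0$ in $L^2$, $\beta_n<0$ and $\beta_nT_n\to0$, then
\[ \sup_{0\le t\le T_n}\mathrm{dist}_{L^2}\bigl(S_{\be_n}(t)\phi_n,\ \mathcal I(u_0)\bigr)\to0. \]
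Hence the $L^2$ norm loses only $o(1)$ before time $T_n$.
\end{thm}

We now explain the proof of Theorem~\ref{stab}.
A solution of \eqref{pert} satisfies the zero curvature equation of DNLS up to an error of size $|\lambda|^3|Wu|$, where $\lambda$ is the spectral parameter.
This error contains no derivative, and it is small in $L^1_{t,x}$.
We work with the transfer matrix $U$ of the Lax pair \emph{in the time direction}.
The coefficients of its equation contain $\partial_xu$ and $|u|^2u$, so they are not controlled by the $L^2$ norm.
However, $U$ is entire in $\lambda$ and nearly intertwines the spatial Lax operators at two times.
We shall see that this yields bounds depending only on the $L^2$ profile of $u$.

If two sequences have the same initial limit, the quotient $F=U\widetilde U^{-1}$ of the limiting matrices is entire, and it suffices to show $F=1$.
On $\mathbf R$, the normalization at spatial infinity makes $F$ bounded.
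On $\mathbf T$ there is no such normalization, and high frequencies travel around the circle arbitrarily often.
There we sum their contributions by a square function estimate in time, and find that $F$ has zero exponential type in $z=\lambda^2$.
We conclude by showing that $F$ is bounded on a thick subset of the real $z$-axis.

Several ingredients come from earlier work.
Applying Liouville's theorem to the quotient of two fundamental matrices is a classical device of inverse spectral theory (see, e.g., Bennewitz \cite{Ben}).
The trace formula was used to exclude concentration for DNLS in \cite{BP,HKV}, and the rotation number is that of Johnson and Moser \cite{JM}.
The dyadic refinement in Section~\ref{sec:nonlinear} is the sewing argument of Young integration and rough path theory (see \cite{Gub}).
Lemma~\ref{liouville} is in the spirit of Benedicks \cite{Bene}.

\begin{rem}
The following questions are not settled here.
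\begin{enumerate}
\item Our convergence is in $L^2$ and comes without a rate. For rough data in $H^s$, $s>0$, convergence in the $H^s$ norm would require high-frequency bounds uniform in $\beta$, which we do not prove.
\item For data merely in $L^2$, the flow $S_0$ is understood as the continuous extension of the smooth flow, as in \cite{HKNV}. We claim no uniqueness for distributional solutions of either equation.
\item Theorem~\ref{long} suggests an averaged equation for the spectral data on the time scale $|\beta|^{-1}$. We do not derive it.
\end{enumerate}
\end{rem}

The plan of the paper is the following.
Section~\ref{sec:prel} introduces the Lax pair and states the linear lemmas.
Theorem~\ref{long} is proved in Section~\ref{sec:rot}.
Section~\ref{sec:nonlinear} contains the estimates for $U$ on the torus.
We prove Theorem~\ref{stab} in Section~\ref{sec:stab}, and deduce Theorem~\ref{main} and Corollary~\ref{cor} in Section~\ref{sec:main}.
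The linear lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

We write $P_{\le N}$ and $P_{>N}$ for the sharp Fourier projections.
The norm $|X|$ of a $2\times2$ matrix is its operator norm, and $X^d$, $X^o$ are its diagonal and off-diagonal parts.
For $A,N\ge1$ and $0<\eta\le1$ we set
\[ \mathcal B(A,N,\eta):=\bigl\{q\,\big|\,\|q\|_{L^2}\le A,\ \|P_{>N}q\|_{L^2}\le\eta\bigr\},\qquad\ell:=\frac{\eta^2}{NA^2}.\]
By Bernstein's inequality,
\begin{equation}\label{local}
\|q\|_{L^2(x,x+\ell)}\le2\eta\qquad\text{for all }q\in\mathcal B(A,N,\eta)\text{ and all }x.
\end{equation}

\subsection{Formulation of the problem}

A smooth solution of \eqref{kdnls} solves \eqref{pert} with $W=\beta H\rho$, where $\rho:=|u|^2$.
Splitting at an arbitrary frequency $K>0$ gives
\[ \|H\rho\|_{L^2}^2\lesssim K\|\rho\|_{L^1}^2+K^{-1}\|D_x^{1/2}\rho\|_{L^2}^2. \]
On $\mathbf T$ we also have $\|H\rho\|_{L^2}\le\|D_x^{1/2}\rho\|_{L^2}$.
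Optimizing in $K$ and using \eqref{L2law}, we obtain
\begin{align}
\|W\|_{L^4((0,\infty);L^2(\mathcal M))}^4&\lesssim|\beta|^3\|\phi\|_{L^2}^6,\label{W4}\\
\|W\|_{L^1((0,T);L^2(\mathbf T))}&\le(|\beta|T)^{\frac12}\|\phi\|_{L^2}.\label{W1}
\end{align}

If $\alpha=0$, Theorem~\ref{stab} is immediate.
Indeed, $W_nu_n\to0$ in $L^1_{t,x}$, so Duhamel's formula gives $u_n\to e^{it\partial_x^2}u_0$ in $C([0,T];H^{-2})$, and \eqref{data} upgrades this to $C([0,T];L^2)$.
If $\alpha\ne0$, the substitution $u\mapsto|\alpha|^{1/2}u(t,\pm x)$ reduces all statements to the case $\alpha=-1$.
\emph{From now on we assume $\alpha=-1$.}

Let $\lambda\in\mathbf C$, and always write $z=\lambda^2$. Put
\[ \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q[q]=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad L[q]=-iz\sigma+\lambda Q[q]. \]
For a smooth solution $u$ of \eqref{pert}, let $L=L[u]$ and
\[ P=-i(2z^2-z\rho)\sigma+2\lambda^3Q[u]+\lambda Q[i\partial_xu-\rho u+Wu]. \]
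When $W=0$ this is the Kaup--Newell pair.
Since $Q=Q[u]$ satisfies $\sigma Q=-Q\sigma$ and $Q^2=-\rho$, we have
\[ [L,P]=2\lambda^3\partial_xQ+iz(\partial_x\rho)\sigma-2i\lambda^3W\sigma Q. \]
Therefore \eqref{pert} implies
\begin{equation}\label{curv}
\partial_tL-\partial_xP+[L,P]=\mathcal C:=-2i\lambda^3W\sigma Q[u].
\end{equation}

For $I=[t_0,t_1]$, let $U_I(x,\lambda)$ be the value at $t=t_1$ of the solution to
\[ \partial_tU=PU,\qquad U|_{t=t_0}=1. \]
It is entire in $\lambda$ and multiplicative under concatenation of intervals. It also has the properties
\begin{equation}\label{sym}
\begin{gathered}
\det U_I=1,\qquad U_I|_{\lambda=0}=1,\qquad U_I(x,-\lambda)=\sigma U_I(x,\lambda)\sigma,\\
U_I\in SU(2)\ \text{ if }z\ge0,\qquad U_I\in SU(1,1)\ \text{ if }z\le0.
\end{gathered}
\end{equation}
Thus $U_I^d$ and $U_I^o/\lambda$ are entire in $z$.
The value of the latter at $z=0$ is
\begin{equation}\label{Phi}
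\Phi_I:=\int_IQ[i\partial_xu-\rho u+Wu]\,dt,\qquad\partial_x\Phi_I=Q[u(t_1)-u(t_0)].
\end{equation}
Define $E_I$ by
\begin{equation}\label{inter}
\partial_xU_I=L[u(t_1)]U_I-U_IL[u(t_0)]+E_I.
\end{equation}
By \eqref{curv} we have $\partial_{t_1}E_I=PE_I-\mathcal CU_I$, and hence
\begin{equation}\label{E}
E_I=-\int_IU_{[t,t_1]}\,\mathcal C(t)\,U_{[t_0,t]}\,dt.
\end{equation}

\subsection{Linear estimates}

Write $Q_j=Q[q_j]$. The equation
\begin{equation}\label{Feq}
\partial_xF=L[q_1]F-FL[q_0]+E
\end{equation}
is equivalent to the system
\begin{align}
(\partial_x+2iz\sigma)F^o&=\lambda(Q_1F^d-F^dQ_0)+E^o,\label{off}\\
\partial_xF^d&=\lambda(Q_1F^o-F^oQ_0)+E^d.\label{diag}
\end{align}
We shall twice use the following cancellation. If $X$ is diagonal and $B=Q_1X-XQ_0$, then
\begin{equation}\label{cancel}
Q_1\sigma B-\sigma BQ_0=\bigl(|q_1|^2-|q_0|^2\bigr)\sigma X.
\end{equation}

For $\kappa\ge1$, consider the six rays
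\[ \Gamma_\kappa:=\bigl\{z\,\big|\,|z|\ge\kappa,\ \arg z\in\tfrac\pi6+\tfrac\pi3\mathbf Z\bigr\}. \]
For $z\in\Gamma_1$, the operator $R_z:=(\partial_x+2iz\sigma)^{-1}$ is a convolution on $\mathbf R$ whose kernel is bounded by $e^{-|z||x|}$.
Hence, on both $\mathbf T$ and $\mathbf R$,
\begin{equation}\label{res}
\|R_z\|_{L^p\to L^r}\lesssim|z|^{-1+\frac1p-\frac1r}\quad(1\le p\le r\le\infty),\qquad\|R_z\partial_x\|_{L^2\to L^2}\lesssim1.
\end{equation}

The next four lemmas are proved in Appendix~\ref{app}.
The first one transfers bounds from the rays to the whole plane.

\begin{lem}\label{PL}
Let $f$ be an entire function of $\lambda$ with values in a Banach space.
Assume that $\|f\|$ depends only on $z$, and that $\log\|f\|\le C_f(1+|z|^2)$ for some $C_f$.
If $B,\gamma>0$ and $\|f\|\le Be^{\gamma|z/\kappa|^2}$ on $\Gamma_\kappa$, then $\|f\|\le Be^{32\gamma+2\gamma|z/\kappa|^2}$ for all $z$.
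\end{lem}

\begin{lem}\label{liouville}
Let $v\ge0$ be subharmonic and locally Lipschitz on $\mathbf C$, with $v(z)=o(|z|)$ at infinity.
Let $\mathcal E\subset\mathbf Z$ satisfy $\sum_{j\in\mathcal E}(1+|j|)^{-1}<\infty$.
If $v$ vanishes on a subset of $[j,j+1]$ of measure at least $1/3$ for every integer $j\notin\mathcal E$, then $v\equiv0$.
\end{lem}

Let $\Psi(x)=\Psi(x;q)$ solve $\partial_x\Psi=L[q]\Psi$, $\Psi(0)=1$.
For $z\le0$ we have $\Psi\in SU(1,1)$, so that $|\Psi_{11}|^2=1+|\Psi_{12}|^2$.
We then take the branch of $\log\Psi_{11}$ which is continuous in $x$ and vanishes at $x=0$.

\begin{lem}\label{axis}
Let $q\in L^2(0,X)$ and $\varepsilon>0$.
The set of $z\le-1$ for which
\[ \Bigl|\log\Psi_{11}(X)+izX+\frac i2\|q\|_{L^2(0,X)}^2\Bigr|>\varepsilon \]
has finite measure with respect to $dz/|z|$.
\end{lem}

\begin{lem}\label{line}
There is an absolute constant $\eta>0$ such that for all $A,N\ge1$ there exist $\kappa,C\ge1$ with the following property.
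Let $\mathcal M=\mathbf R$, $q_0,q_1\in\mathcal B(A,N,\eta)$ and $z\in\Gamma_\kappa$.
If $F$ is a bounded solution of \eqref{Feq} with a limit at $-\infty$, then
\[ \|F\|_{L^\infty}\le C\bigl(|F(-\infty)|+\|E\|_{L^1}\bigr). \]
\end{lem}

\section{Almost conservation of the rotation number}\label{sec:rot}

In this section $\mathcal M=\mathbf T$ and $z<0$.
For $X,Y\in SU(1,1)$ we have
\begin{equation}\label{prod}
(XY)_{11}=X_{11}Y_{11}(1+p),\qquad p=\frac{X_{12}Y_{21}}{X_{11}Y_{11}},\qquad|p|<1.
\end{equation}
Hence, for $q\in L^2(\mathbf T)$, the numbers $\theta_k:=\mathrm{Im}\log\Psi_{11}(2\pi k;q)$ satisfy $|\theta_{k+l}-\theta_k-\theta_l|\le\pi/2$.
So the \emph{rotation number} $r(z;q):=\lim_{k\to\infty}\theta_k/k$ exists, and
\begin{equation}\label{rot}
|\theta_k-k\,r(z;q)|\le\pi/2,\qquad k\ge1.
\end{equation}
We set
\[ \mathcal I(u_0):=\bigl\{q\in L^2(\mathbf T)\,\big|\,r(z;q)=r(z;u_0)\text{ for all }z<0\bigr\}. \]

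\begin{lem}\label{compact}
The set $\mathcal I(u_0)$ is compact in $L^2$, and $\|q\|_{L^2}=\|u_0\|_{L^2}$ on it.
\end{lem}

\begin{pf}
Let $q\in\mathcal I(u_0)$.
Apply Lemma~\ref{axis} with $X=2\pi k$ and $\varepsilon=1$ to $q$ and to $u_0$, and choose $z$ outside both exceptional sets.
By \eqref{rot},
\[ \tfrac k2\bigl|\|q\|_{L^2}^2-\|u_0\|_{L^2}^2\bigr|\le\pi+2. \]
Since $k$ is arbitrary, the two norms agree.

If $q_n\rightharpoonup q$ weakly in $L^2$, then $\Psi(\cdot\,;q_n)$ is bounded in $H^1_{\rm loc}$, and so it converges locally uniformly to $\Psi(\cdot\,;q)$.
By \eqref{rot} it follows that $r(z;q_n)\to r(z;q)$.
Thus $\mathcal I(u_0)$ is a weakly sequentially closed subset of a sphere, and therefore compact.
\end{pf}

\begin{prop}\label{confine}
Let $u_n$ be smooth solutions of \eqref{pert} on $[0,T_n]\times\mathbf T$ satisfying \eqref{data} and $\|W_n\|_{L^1((0,T_n);L^2)}\to0$.
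Then
\[ \sup_{0\le t\le T_n}\mathrm{dist}_{L^2}(u_n(t),\mathcal I(u_0))\to0. \]
\end{prop}

\begin{pf}
Fix $z<0$ and let $\Delta(q):=\mathrm{tr}\,\Psi(2\pi;q)\in\mathbf R$.
We first recall that
\begin{equation}\label{cos}
2\cos r(z;q)=\max\{-2,\min\{2,\Delta(q)\}\}.
\end{equation}
Indeed, the M\"obius map of $\Psi(2\pi)$ has a fixed point in the closed unit disc.
This gives a solution $\psi\ne0$ of $\partial_x\psi=L[q]\psi$ with $|\psi_2|\le|\psi_1|$ and $\psi(x+2\pi)=\nu\psi(x)$.
As in \eqref{prod}, $\arg\psi_1-\arg\Psi_{11}$ is bounded, so $r\equiv\arg\nu$ modulo $2\pi$.
Since $\nu+\nu^{-1}=\Delta$ is real, \eqref{cos} follows.

For a smooth solution $u$, variation of constants and \eqref{curv} give
\[ \partial_t\Psi(2\pi)=[P|_{x=0},\Psi(2\pi)]+\Psi(2\pi)\int_0^{2\pi}\Psi^{-1}\mathcal C\Psi\,dx. \]
Moreover, $|\Psi^{\pm1}|\le\exp(|\lambda|\|u\|_{L^1})$ on $[0,2\pi]$.
Taking the trace, we get
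\[ |\partial_t\Delta(u_n)|\le C(z,u_0)\|W_n\|_{L^2} \]
for large $n$.
By \eqref{cos}, $\cos r(z;u_n(t))\to\cos r(z;u_0)$ uniformly on $[0,T_n]$.
Now $r(z;u_n(t))$ is continuous in $t$, its initial value tends to $r(z;u_0)$, and the level sets of the cosine are discrete.
Hence $r(z;u_n(t))\to r(z;u_0)$ uniformly on $[0,T_n]$.

Consequently, for any $t_n\in[0,T_n]$, every weak limit point of $u_n(t_n)$ lies in $\mathcal I(u_0)$ and has norm $\|u_0\|_{L^2}$.
By \eqref{data}, it is a strong limit point.
\end{pf}

Theorem~\ref{long} follows from Lemma~\ref{compact}, Proposition~\ref{confine} and \eqref{W1}.

\section{Nonlinear estimates}\label{sec:nonlinear}

We stay on $\mathbf T$ and estimate $U_I$ for short intervals.
For $I=[t_0,t_1]$ we write
\[ \tau=|I|,\qquad\kappa=\tau^{-\frac12},\qquad\zeta=z/\kappa,\qquad V_I=e^{-2i\zeta^2\sigma},\qquad G_I=U_I^d-V_I. \]
Thus $V_I$ is the matrix $U_I$ of the zero solution.
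With $\langle k\rangle=(1+k^2)^{1/2}$, we measure frequency tails by
\[ c_\kappa(q)^2=\sum_k\min\Bigl\{\frac{\langle k\rangle}\kappa,\frac\kappa{\langle k\rangle}\Bigr\}^{\frac12}|\hat q(k)|^2,\qquad\omega_\kappa(q)^2=\sum_k\min\Bigl\{\frac{\langle k\rangle}\kappa,1\Bigr\}^{\frac12}|\hat q(k)|^2. \]
For $\kappa\ge1$, the Cauchy--Schwarz inequality and summation of geometric series give
\begin{gather}
\begin{aligned}
&\kappa\|\partial_x^{-1}P_{>\kappa}q\|_{L^2}+\kappa^{\frac12}\|\partial_x^{-1}P_{>\kappa}q\|_{L^\infty}\\
&\qquad+\kappa^{-1}\|\partial_xP_{\le\kappa}q\|_{L^2}+\kappa^{-\frac12}\|P_{\le\kappa}q\|_{L^\infty}\lesssim c_\kappa(q),
\end{aligned}\label{env1}\\
\|P_{>\kappa}q\|_{L^2}^2+\sum_{j\ge0}c_{2^{j/2}\kappa}(q)^2\lesssim\omega_\kappa(q)^2.\label{env2}
\end{gather}

\begin{prop}\label{short}
For $A\ge1$ there is $\eta=\eta(A)>0$, and for $N\ge1$ there is $\tau_0=\tau_0(A,N)\in(0,1]$, with the following property.
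Let $u$ be a smooth solution of \eqref{pert} on $[0,T]\times\mathbf T$ such that $u(t)\in\mathcal B(A,N,\eta)$ for all $t$ and $w:=\|W\|_{L^4((0,T);L^2)}\le\eta$. Put
\[ \delta(\tau):=\sup_t\omega_{\tau^{-1/2}}(u(t))+w+\ell^{-\frac12}\tau^{\frac14}. \]
Then, for $I\subset[0,T]$ with $\tau\le\tau_0$ and for $|\zeta|\le1$,
\begin{gather}
\|U_I-V_I\|_{L^\infty}+\|u(t_1)-u(t_0)\|_{L^2}\le C\delta(\tau)\le1,\label{s1}\\
\bigl\|\lambda U_I^o-2\zeta^2Q[u(t_0)]\bigr\|_{L^2}+\bigl\|zG_I-i\zeta^2|u(t_0)|^2\sigma\bigr\|_{L^1}\le C\bigl(\delta(\tau)+|\zeta|^3\bigr),\label{s2}
\end{gather}
where $C$ depends only on $A$.
\end{prop}

\begin{pf}
Implicit constants depend only on $A$.
The notation $X\preceq Y$ means $X\lesssim e^{\gamma|\zeta|^2}Y$ with an absolute constant $\gamma$.
Since $\omega_\kappa(u(t))\lesssim\eta+(N/\kappa)^{1/4}$, we can make $\delta(\tau_0)$ as small as we wish by choosing first $\eta$ and then $\tau_0$.

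We argue by continuity. The quantity
\[ \sup\bigl\{\|U_J\|_{L^\infty}\,\big|\,0<|J|\le\tau_1,\ |z|^2|J|\le1\bigr\} \]
is continuous in $\tau_1$, and it tends to $e^2$ as $\tau_1\to0$ because $u$ is smooth.
We assume that it is at most $10$ for some $\tau_1\le\tau_0$, and prove \eqref{s1} and \eqref{s2} for $\tau\le\tau_1$.
This suffices, since \eqref{s1} improves the bound $10$ to $e^2+1$.

Write $q_j=u(t_j)$ and $Q_j=Q[q_j]$, and set
\[ c_I=c_\kappa(q_0)+c_\kappa(q_1),\qquad e_I=\kappa^{\frac32}\int_I\|W\|_{L^2}\,dt\le w. \]

\medskip\noindent
\textbf{Estimate on the off-diagonal part}.
Subdividing $I$, we see that $\|U_I\|_{L^\infty}\le10^{1+|\zeta|^2}$ for all $z$.
By \eqref{E} and the Schwarz lemma,
\begin{equation}\label{rough}
\|E_I\|_{L^1}\preceq e_I,\qquad\|U_I^d-1\|_{L^\infty}\le e^{\gamma(|\zeta|+|\zeta|^2)}-1.
\end{equation}
We apply \eqref{off} and \eqref{res} to \eqref{inter}; for the $L^\infty$ bound we split $q_j$ at frequency $\kappa$. This gives
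\begin{equation}\label{o1}
\|U_I^o\|_{L^\infty}\preceq\delta(\tau),\qquad\|U_I^o/\lambda\|_{L^2}\preceq\kappa^{-1}
\end{equation}
on $\Gamma_\kappa$, and then for all $z$ by Lemma~\ref{PL}.
By \eqref{Phi} and the Schwarz lemma,
\begin{equation}\label{o2}
\|\Phi_I\|_{L^2}\lesssim\tau^{\frac12},\qquad\|U_I^o\|_{L^2}\preceq|\lambda|\bigl(\|\Phi_I\|_{L^2}+\tau^{\frac12}|\zeta|\bigr).
\end{equation}

\medskip\noindent
\textbf{Estimate on the diagonal part in $L^1$}.
For $\theta\in I$ and $j\ge1$, let $\mathcal P_j$ be the partition of $I$ by the points of $\theta+2^{1-j}\tau\mathbf Z$, and let $\mathcal P_0=\{I\}$.
Each interval of $\mathcal P_j$ consists of at most two intervals of $\mathcal P_{j+1}$. Define
\[ \Sigma_I:=\frac1{\tau^2}\int_I\sum_{j\ge1}\sum_{J\in\mathcal P_j}\|\Phi_J\|_{L^2}^2\,d\theta,\qquad\Sigma(\tau):=\sup_{|I'|\le\tau}\Sigma_{I'}. \]
These are finite, because $\|\Phi_J\|_{L^2}=O(|J|)$ for a smooth solution.

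Put $K_J:=G_J-iz\sigma\int_J\rho\,dt$.
If $J$ consists of $J'$ followed by $J''$, then $U_J^d=U_{J''}^dU_{J'}^d+U_{J''}^oU_{J'}^o$, and so
\begin{align*}
K_J&=K_{J''}U_{J'}^d+V_{J''}K_{J'}+U_{J''}^oU_{J'}^o\\
&\quad+iz\sigma\Bigl[(U_{J'}^d-1)\int_{J''}\rho\,dt+(V_{J''}-1)\int_{J'}\rho\,dt\Bigr].
\end{align*}
For $J\in\mathcal P_j$ and $\zeta_j:=2^{(1-j)/2}|\zeta|$, it follows from \eqref{rough} and \eqref{o2} that
\begin{align*}
\|K_J\|_{L^1}\le e^{\gamma(\zeta_j+\zeta_j^2)}\Bigl[&\|K_{J'}\|_{L^1}+\|K_{J''}\|_{L^1}\\
&+C|z|\bigl(\|\Phi_{J'}\|_{L^2}^2+\|\Phi_{J''}\|_{L^2}^2+|J|\zeta_j\bigr)\Bigr].
\end{align*}
For fixed $z$ we have $K_J=O(|J|^2)$ by the definition of $P$, so $\sum_{J\in\mathcal P_j}\|K_J\|_{L^1}\to0$ as $j\to\infty$.
We iterate the last inequality, note that $\sum_j(\zeta_j+\zeta_j^2)\le10(|\zeta|+|\zeta|^2)$, and average in $\theta$. The result is
\begin{equation}\label{K}
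\|K_I\|_{L^1}\preceq|z|\tau\bigl(\Sigma(\tau)+|\zeta|\bigr),\qquad\|G_I\|_{L^1}\preceq\kappa^{-1}\bigl(1+\Sigma(\tau)\bigr).
\end{equation}

\medskip\noindent
\textbf{Improved estimate on $\Phi_I$}.
The first bound in \eqref{o2} is not summable over the scales in $\Sigma_I$.
To improve it, we subtract the low-frequency part of $U_I^o$.
Write $Q_j=Q_j'+\partial_xZ_j$, where $Q_j'=P_{\le\kappa}Q_j$ and $Z_j=\partial_x^{-1}P_{>\kappa}Q_j$, and set
\[ B:=Q_1'V_I-V_IQ_0',\qquad Y:=\lambda U_I^o-\frac1{2i}\sigma B. \]
The function $Y$ is entire in $z$. Since $V_I$ is even in $z$,
\begin{equation}\label{taylor}
Y|_{z=0}=-\frac1{2i}\sigma(Q_1'-Q_0'),\qquad\partial_zY|_{z=0}=\Phi_I.
\end{equation}
Fix an absolute constant $\gamma_*\ge3$ larger than the exponents in the preceding estimates, and define the finite quantities
\[ Y_*=\sup_{z\in\Gamma_\kappa}e^{-\gamma_*|\zeta|^2}\|Y\|_{L^2},\qquad G_*=\sup_{z\in\Gamma_\kappa}e^{-\gamma_*|\zeta|^2}\|G_I\|_{L^\infty}. \]
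Lemma~\ref{PL}, \eqref{taylor} and Cauchy's estimate give
\begin{equation}\label{disc}
\begin{gathered}
\sup_{|\zeta|\le1}\|Y\|_{L^2}+\|Q_1'-Q_0'\|_{L^2}+\kappa\|\Phi_I\|_{L^2}\lesssim Y_*,\\
\sup_{|\zeta|\le1}\|G_I\|_{L^\infty}\lesssim G_*.
\end{gathered}
\end{equation}

By \eqref{off},
\[ (\partial_x+2iz\sigma)Y=z\partial_x(Z_1V_I-V_IZ_0)+z(Q_1G_I-G_IQ_0)-\frac1{2i}\sigma\partial_xB+\lambda E_I^o. \]
Hence \eqref{res}, \eqref{env1} and \eqref{rough} yield
\begin{equation}\label{Ystar}
Y_*\lesssim c_I+e_I+G_*.
\end{equation}
On the other hand, \eqref{diag} and \eqref{cancel} show that
\begin{align*}
\partial_xG_I&=Q_1Y-YQ_0+\frac1{2i}\bigl(|P_{\le\kappa}q_1|^2-|P_{\le\kappa}q_0|^2\bigr)\sigma V_I\\
&\quad+\frac1{2i}\bigl(\partial_xZ_1\,\sigma B-\sigma B\,\partial_xZ_0\bigr)+E_I^d.
\end{align*}
For $z\in\Gamma_\kappa$, we multiply this by $e^{-\gamma_*|\zeta|^2}$ and integrate over a spatial interval of length at most $\ell$.
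The first line contributes $O(\eta Y_*)$, by \eqref{local} and \eqref{disc}.
The terms with $Z_j$ contribute $O(c_I^2)=O(c_I)$, by an integration by parts and \eqref{env1}.
The last term contributes $O(e_I)$.
Comparing $G_I$ with its averages over intervals of length $\ell$ and using \eqref{K}, we obtain
\[ G_*\lesssim\eta Y_*+c_I+e_I+\ell^{-1}\tau^{\frac12}\bigl(1+\Sigma(\tau)\bigr). \]
If $\eta$ is small in terms of $A$, this and \eqref{Ystar} imply
\begin{equation}\label{YG}
Y_*+G_*\lesssim c_I+e_I+\ell^{-1}\tau^{\frac12}\bigl(1+\Sigma(\tau)\bigr).
\end{equation}

\medskip\noindent
\textbf{Summation over the scales}.
We apply \eqref{o2}, \eqref{disc} and \eqref{YG} to $J\subset I$. Since $\min\{1,y\}^2\le y$,
\[ \|\Phi_J\|_{L^2}^2\lesssim|J|\Bigl(c_J^2+e_J^2+\ell^{-1}|J|^{\frac12}\bigl(1+\Sigma(\tau)\bigr)\Bigr). \]
We sum this over $J\in\mathcal P_j$, $j\ge1$, and average in $\theta$.
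The last term gives $O(\ell^{-1}\tau^{3/2}(1+\Sigma(\tau)))$.
Since $|J|e_J^2\le|J|^{1/2}\int_J\|W\|_{L^2}^2dt$, the second term gives $O(\tau w^2)$.

For the first term, let $\omega=\sup_t\omega_\kappa(u(t))$ and $h_j=2^{1-j}\tau$.
The two end intervals of $\mathcal P_j$ give $O(h_j\omega^2)$.
All other intervals have length $h_j$ and endpoints in $\theta+h_j\mathbf Z$.
After averaging in $\theta$, they give at most
\[ C\int_Ic_{h_j^{-1/2}}(u(t))^2\,dt. \]
By \eqref{env2}, the sum over $j$ is $O(\tau\omega^2)$. Altogether,
\[ \Sigma(\tau)\lesssim\omega^2+w^2+\ell^{-1}\tau^{\frac12}\bigl(1+\Sigma(\tau)\bigr). \]
If $\tau_0$ is small, we conclude that $\Sigma(\tau)\lesssim\delta(\tau)^2$, and then that $Y_*+G_*\lesssim\delta(\tau)$.

Now \eqref{s1} follows from \eqref{o1}, \eqref{disc} and \eqref{env2}.
The first bound in \eqref{s2} follows from \eqref{disc}, \eqref{env2} and the identity
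\[ \frac1{2i}\sigma(Q_0V_I-V_IQ_0)=\sin(2\zeta^2)Q_0. \]
The second one follows from \eqref{K}, because \eqref{s1} gives $\|\rho(t)-\rho(t_0)\|_{L^1}\lesssim\delta(\tau)$ on $I$.
\end{pf}

\section{Proof of Theorem~\ref{stab}}\label{sec:stab}

Let $A=\|u_0\|_{L^2}+1$. In this section, constants may depend on $u_0$ and $T$.

\subsection{The periodic case}

\noindent
\textbf{Compactness}.
Let $\eta=\eta(A)$ be as in Proposition~\ref{short}.
By Lemma~\ref{compact} and Proposition~\ref{confine}, there is $N$ such that $u_n(t)\in\mathcal B(A,N,\eta)$ for all $t\in[0,T]$ and all large $n$.
So Proposition~\ref{short} applies to $u_n$. The corresponding functions $\delta_n$ satisfy
\[ \limsup_{n\to\infty}\delta_n(\tau)\le\delta_\infty(\tau):=\sup_{q\in\mathcal I(u_0)}\omega_{\tau^{-1/2}}(q)+\ell^{-\frac12}\tau^{\frac14}, \]
and $\delta_\infty(\tau)\to0$ as $\tau\to0$, since $\mathcal I(u_0)$ is compact.
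By \eqref{s1}, Proposition~\ref{confine} and the Arzel\`a--Ascoli theorem, $\{u_n\}$ is precompact in $C([0,T];L^2)$.

Let $U_{n,I}$ and $E_{n,I}$ be the matrices associated with $u_n$.
By \eqref{s1} and subdivision,
\begin{equation}\label{order2}
\|U_{n,I}\|_{L^\infty}\le Ce^{C|z|^2},\qquad I\subset[0,T].
\end{equation}
For $\lambda$ in a bounded set, \eqref{E} then gives $\sup_I\|E_{n,I}\|_{L^1}\to0$.
The Schwarz lemma and \eqref{s1} give $\|U_{n,I}-1\|_{L^\infty}\lesssim|I|^{1/4}$.
Together with \eqref{inter}, this shows that $U_{n,I}(x,\lambda)$ is locally equicontinuous in $(t_0,t_1,x,\lambda)$.

Hence every limit point $u$ of $\{u_n\}$ takes its values in $\mathcal I(u_0)$ and comes with a multiplicative family $U_I$, periodic in $x$ and entire in $\lambda$.
This family satisfies \eqref{sym}, \eqref{order2}, the equation \eqref{inter} with $E_I=0$, and \eqref{s1}--\eqref{s2} with $\delta_\infty$ in place of $\delta$.

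Let $(u,U)$ and $(\tilde u,\widetilde U)$ be two such limits with the same $u_0$, possibly coming from different sequences.
It remains to show that $u=\tilde u$. We put
\[ F(t):=U_{[0,t]}\widetilde U_{[0,t]}^{-1}. \]
This matrix satisfies \eqref{sym} and $\log|F|\lesssim1+|z|^2$.
It solves \eqref{Feq} with $q_1=u(t)$, $q_0=\tilde u(t)$ and $E=0$.

\medskip\noindent
\textbf{$F$ has zero exponential type}.
Let $z\to\infty$ on $\Gamma_1$. All the terms $o(1)$ below are uniform in time.
By \eqref{off}, \eqref{diag}, \eqref{res} and the compactness of $\mathcal I(u_0)$,
\[ \|F^o\|_{L^\infty}=o(1)\|F^d\|_{L^\infty},\qquad\|\lambda F^o\|_{L^2}+\|\partial_xF^d\|_{L^1}\lesssim\|F^d\|_{L^\infty}. \]
By \eqref{diag} and compactness again, the oscillation of $F^d$ on intervals of a fixed small length is at most $\frac12\|F^d\|_{L^\infty}$. Thus
\begin{equation}\label{harnack}
\|F\|_{L^\infty}\lesssim\|F^d\|_{L^1}.
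\end{equation}
With $B=Q_1F^d-F^dQ_0$, we have
\[ \lambda F^o=zR_zB=\frac1{2i}\sigma(B-R_z\partial_xB). \]
Split $q_0,q_1$ in $B$ at a frequency $N'$. By \eqref{res},
\[ \|R_z\partial_xB\|_{L^2}\lesssim\Bigl(\sup_{q\in\mathcal I(u_0)}\|P_{>N'}q\|_{L^2}+C_{N'}|z|^{-\frac12}\Bigr)\|F\|_{L^\infty}. \]
Since $N'$ is arbitrary, \eqref{cancel} yields
\begin{equation}\label{key}
\bigl\|2\lambda(Q_1F^o-F^oQ_0)+i\bigl(|q_1|^2-|q_0|^2\bigr)\sigma F^d\bigr\|_{L^1}=o(1)\|F\|_{L^\infty}.
\end{equation}

Fix $0<\varepsilon\le1$, and let $I=[t,t+\tau]$ with $\tau\le\varepsilon^2|z|^{-2}$, so that $|\zeta|\le\varepsilon$.
Let $X^\sharp$ denote the diagonal matrix $X$ with its two entries exchanged.
Then $\widetilde U_I^{-1}=(\widetilde U_I^d)^\sharp-\widetilde U_I^o$, and $F(t+\tau)=U_IF(t)\widetilde U_I^{-1}$ gives
\begin{align*}
F^d(t+\tau)-F^d(t)&=\bigl(G_I(\widetilde U_I^d)^\sharp+V_I\widetilde G_I^\sharp\bigr)F^d\\
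&\quad+U_I^oF^o(\widetilde U_I^d)^\sharp-U_I^dF^o\widetilde U_I^o-U_I^oF^d\widetilde U_I^o,
\end{align*}
where $F=F(t)$ on the right side.
We multiply by $z$ and insert \eqref{s1} and \eqref{s2}.
The leading terms add up to $\zeta^2$ times the expression in \eqref{key}.
The remaining terms are $O\bigl((\varepsilon^3+o(1))\|F\|_{L^\infty}\bigr)$ in $L^1$.
By \eqref{harnack},
\[ \|F^d(t+\tau)\|_{L^1}\le\Bigl(1+\frac{C\varepsilon^3+o(1)}{|z|}\Bigr)\|F^d(t)\|_{L^1}. \]
We start from $F(0)=1$ and reach any $t\le T$ in at most $1+T|z|^2\varepsilon^{-2}$ steps.
Hence $\log\|F(t)\|_{L^\infty}\le(C\varepsilon+o(1))|z|$ on $\Gamma_1$, for every $\varepsilon$.
The sectors between the rays have opening $\pi/3$, and $F$ has order at most two in $z$.
By the Phragm\'en--Lindel\"of principle,
\[ \log^+\|F(t)\|_{L^\infty}=o(|z|)\qquad\text{as }|z|\to\infty\text{ in }\mathbf C. \]

\medskip\noindent
\textbf{$F$ is the identity}.
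Fix $t$ and a point of $\mathbf T$, which we may take to be $x=0$.
Let $F$ now denote the value at this point, and set $v(z):=\log^+(|F|/2)$.
This function is subharmonic and $o(|z|)$.
It vanishes near $z=0$, so it is locally Lipschitz.
It also vanishes for $z\ge0$, where $F$ is unitary.

Let $z\le-1$. By \eqref{Feq} and periodicity,
\[ \Psi(2\pi;q_1)F=F\Psi(2\pi;q_0). \]
Put $\vartheta=2\pi z+\frac12\|u_0\|_{L^2}^2$.
By Lemmas~\ref{axis} and \ref{compact}, both matrices $\Psi(2\pi;q_j)$ are within $1/8$ of $e^{-i\vartheta\sigma}$, except for $z$ in a set $\mathcal Z$ with $\int_{\mathcal Z}dz/|z|<\infty$.
If $z\notin\mathcal Z$ and $|\sin\vartheta|\ge1/2$, then
\[ |F^o|\le\bigl|[e^{-i\vartheta\sigma},F]\bigr|\le\tfrac14|F|. \]
Since $F\in SU(1,1)$, we have $|F|\le1+2|F^o|$. Hence $|F|\le2$, that is, $v(z)=0$.

The condition $|\sin\vartheta|\ge1/2$ holds on two thirds of every unit interval.
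So Lemma~\ref{liouville} applies, with $\mathcal E$ consisting of $-1$ and of the integers $j$ for which $|\mathcal Z\cap[j,j+1]|>1/3$.
It follows that $F$ is bounded in $\lambda$, and hence $F=1$.
As $t$ and $x$ were arbitrary, \eqref{Feq} gives $u=\tilde u$.
\hfill$\Box$

\subsection{The case of the real line}

Let $u(t)=S_0(t)u_0$ and $\tilde u_n(t)=S_0(t)u_n(0)$.
By \cite{BP,HKNV}, the functions $\tilde u_n$ are smooth solutions of DNLS, $\tilde u_n\to u$ in $C([0,T];L^2)$, and $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$.
Let $\eta$ be as in Lemma~\ref{line}, and choose $N$ with $\|P_{>N}u(t)\|_{L^2}\le\eta/2$ on $[0,T]$.
For large $n$, $\tilde u_n$ stays in $\mathcal B(A,N,\eta)$ on $[0,T]$, and $u_n$ stays in this set on a maximal interval $[0,T_n]\subset[0,T]$.

Let $\kappa$ be given by Lemma~\ref{line}, and let $z\in\Gamma_\kappa$.
Put
\[ X(\tau)=\sup\bigl\{\|U_{n,I}\|_{L^\infty}\,\big|\,I\subset[0,T_n],\ |I|\le\tau\bigr\}. \]
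Since $U_{n,I}\to e^{-2iz^2|I|\sigma}$ as $x\to-\infty$, Lemma~\ref{line} and \eqref{E} give
\[ X(\tau)\le C+C\|W_n\|_{L^4L^2}X(\tau)^2,\qquad\tau\le|z|^{-2}. \]
The function $X$ is continuous and $X(0)=1$.
Hence $X(|z|^{-2})\le2C$ for large $n$, uniformly in $z$.
By subdivision and Lemma~\ref{PL}, the bound \eqref{order2} holds for all $z$ and all $I\subset[0,T_n]$.
The same is true for the matrices $\widetilde U_{n,I}$ of $\tilde u_n$.

Take any $t_n\in[0,T_n]$ and set $F_n=U_{n,[0,t_n]}\widetilde U_{n,[0,t_n]}^{-1}$.
It solves \eqref{Feq} with $q_1=u_n(t_n)$, $q_0=\tilde u_n(t_n)$, and an error which tends to zero in $L^1$ for each $z$.
Also $F_n(-\infty)=1$. By Lemma~\ref{line},
\[ \limsup_{n\to\infty}\|F_n\|_{L^\infty}\le C\qquad\text{for each }z\in\Gamma_\kappa. \]
For any points $x_n$, the functions $F_n(x_n,\cdot)$ form a normal family by \eqref{order2}.
Each limit has order at most two in $z$ and is bounded on $\Gamma_\kappa$.
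By the Phragm\'en--Lindel\"of principle and Liouville's theorem, it is constant.
Therefore $\partial_\lambda F_n|_{\lambda=0}\to0$ in $L^\infty(\mathbf R)$, and \eqref{Phi} shows that $u_n(t_n)-\tilde u_n(t_n)\rightharpoonup0$.

Along any subsequence with $t_n\to t_*$, we thus have $u_n(t_n)\rightharpoonup u(t_*)$.
By \eqref{data}, this convergence is strong.
Hence $\sup_{[0,T_n]}\|u_n-u\|_{L^2}\to0$.
By the choice of $N$, this forces $T_n=T$ for large $n$, which completes the proof of Theorem~\ref{stab}.
\hfill$\Box$

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We first check that smooth solutions of DNLS on $\mathbf T$ are global.
Proposition~\ref{confine}, applied to a constant sequence with $W=0$, shows that $u(t)$ stays in the compact set $\mathcal I(\phi)$.
The conserved energy
\[ \int\Bigl(|\partial_xu|^2+\frac32|u|^2\,\mathrm{Im}(\bar u\partial_xu)+\frac12|u|^6\Bigr)dx \]
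and the Gagliardo--Nirenberg inequality give, for any $N$,
\[ \|u\|_{H^1}^2\le C_\phi+C\|u\|_{L^6}^6\le C_{\phi,N}+C\|P_{>N}u\|_{L^2}^4\|u\|_{H^1}^2. \]
Taking $N$ large, we obtain a uniform $H^1$ bound.
The local theory of \cite{H} then continues the solution for all time.

Theorem~\ref{stab} with $W_n=0$ shows that $S_0(\cdot)\phi_n$ converges whenever smooth data $\phi_n$ converge in $L^2$.
Hence $S_0$ has a continuous extension to $L^2$, and this extension preserves the $L^2$ norm.

Now let $\beta_n\le0$, $\beta_n\to0$, and let $\phi_n\in H^\infty(\mathcal M)$ converge to $u_0$ in $L^2$.
By \eqref{L2law} and \eqref{W4}, the solutions $S_{\beta_n}(\cdot)\phi_n$ satisfy the hypotheses of Theorem~\ref{stab}.
So they have the same limit as $S_0(\cdot)\phi_n$, namely $S_0(\cdot)u_0$.
This is equivalent to \eqref{conv}.
\hfill$\Box$

\begin{pf}[Proof of Corollary~\ref{cor}]
By \cite{KTg,KL}, for fixed $\beta$ the solution $u_\beta$ is a limit of smooth solutions in $C([0,T];L^2)$.
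Hence \eqref{conv} holds with $\phi=u_0$.
By \eqref{L2law} and Fatou's lemma, the dissipation integral is at most $\|u_0\|_{L^2}^2-\|u_\beta(T)\|_{L^2}^2$, which tends to zero.
\end{pf}

\appendix
\section{Proof of the linear estimates}\label{app}

\begin{pf}[Proof of Lemma~\ref{PL}]
By rescaling we may take $\kappa=1$.
The function $v(z)=\gamma^{-1}\log(\|f\|/B)$ is subharmonic, and $v\le|z|^2$ on $\Gamma_1$.
Let $S=\sup_{|z|\le1}\max\{v,0\}$.
Rotate one of the sectors to $|\arg z|\le\pi/6$, and remove the unit disc from it.
On the boundary of this region,
\[ v\le2\,\mathrm{Re}\,z^2+2S\,\mathrm{Re}\,z^{-2}. \]
The growth of $v$ is at most quadratic, so the Phragm\'en--Lindel\"of principle extends this inequality to the interior.
Thus $v\le2|z|^2+2S|z|^{-2}$ for $|z|\ge1$.
The maximum principle on $|z|\le2$ now gives $S\le8+S/2$, that is, $S\le16$.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{liouville}]
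Let $B(R)=\max_{|z|\le R}v$.
For $j\notin\mathcal E$, the trace and Poincar\'e inequalities give
\[ \int_j^{j+1}v(\xi)^2\,d\xi\lesssim\iint_{[j,j+1]\times[0,1]}|\nabla v|^2. \]
Caccioppoli's inequality gives $\iint_{|z|\le2N}|\nabla v|^2\lesssim B(4N)^2$.
On the intervals with $j\in\mathcal E$ we simply use $v\le B(4N)$.
Hence, for dyadic $N\ge2$,
\[ \int_{N/2\le|\xi|\le N}v\,d\xi\lesssim\Bigl(N^{\frac12}+\#\bigl\{j\in\mathcal E\,\big|\,\tfrac N2\le|j|\le N\bigr\}\Bigr)B(4N)=:\epsilon_NNB(4N), \]
where $\sum_N\epsilon_N<\infty$.

In particular, $\int v(\xi)(1+\xi^2)^{-1}d\xi<\infty$.
Since $v=o(|z|)$, it is bounded in each half-plane by the Poisson integral of its boundary values.
The integral of the Poisson kernel with pole $\xi$ over $|z|\le2R$ is $O(\min\{R,R^3\xi^{-2}\})$.
So the sub-mean value inequality gives, for $b(R):=B(R)/R$ and $R\ge1$,
\[ b(R)\lesssim\int v(\xi)\min\{R^{-2},\xi^{-2}\}\,d\xi\le C_vR^{-2}+\sum_N\epsilon_N'\,b(N)\,m(N,R). \]
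Here $m(N,R)=\min\{N^2R^{-2},1\}$ and $\sum_N\epsilon_N'<\infty$.

Put $b^*(R)=\sup_{N\ge1}b(N)m(N,R)$, which is finite.
Since $m(N',N)m(N,R)\le m(N',R)$, we obtain for every $N_0$
\[ b^*(R)\le C_{v,N_0}R^{-2}+Cb^*(R)\sum_{N>N_0}\epsilon_N'. \]
For large $N_0$ the last term is absorbed.
Hence $B(R)=O(R^{-1})$, and $v\equiv0$.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{axis}]
Put $M=\|q\|_{L^2(0,X)}^2$.
We may divide $(0,X)$ into finitely many intervals on which the integral of $|q|^2$ is at most one.
If the lemma holds on each of them, their transfer matrices are nearly diagonal outside the exceptional sets, and \eqref{prod} gives the lemma on $(0,X)$.
So we assume $M\le1$.

The function $a(z):=e^{izX}\Psi_{11}(X)$ is entire.
It satisfies $a(0)=1$, $|a|\le1$ on $(0,\infty)$ and $|a|\ge1$ on $(-\infty,0)$.

First let $q\in C_0^\infty(0,X)$. We use the classical asymptotics
\begin{equation}\label{asym}
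a(z)=e^{-iM/2}+O(|z|^{-1}),\qquad\mathrm{Im}\,z\ge0,
\end{equation}
which hold uniformly on bounded sets of such potentials (see \cite{KN} and \cite[Section~2]{BP}).
Let $z_j$ be the finitely many zeros of $a$ in the open upper half-plane.
Let $\mu$ be the sum of the measure $-\pi^{-1}\xi^{-1}\log|a(\xi)|\,d\xi$ on $\mathbf R$ and of the measures $d\theta$ on the arcs $\{|z_j|e^{i\theta}\,|\,|\theta|\le\arg z_j\}$.
This is a finite nonnegative measure.
For $z$ in the upper half-plane and off the arcs, the canonical factorization reads
\begin{align*}
a(z)&=e^{-iM/2}\prod_j\frac{z-z_j}{z-\bar z_j}\,\exp\Bigl(\frac1{\pi i}\int\frac{\log|a(\xi)|}{\xi-z}\,d\xi\Bigr)\\
&=\exp\Bigl(-\frac{iM}2+i\int\frac{p\,d\mu(p)}{p-z}\Bigr).
\end{align*}
Letting $z\to0$, we get $\mu(\mathbf C)-M/2\in2\pi\mathbf Z$.
This quantity is continuous along the path $\theta q$, $0\le\theta\le1$, because zeros can reach the real axis only at positive points, where their argument vanishes.
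Hence $\mu(\mathbf C)=M/2$, which is the trace formula of \cite{BP,HKV}.
It follows that $\mu$ is supported in $(-\infty,0]\cup\{|\arg p|\le1/4\}$, and that
\begin{equation}\label{rep}
\log a(z)=i\int\frac{z\,d\mu(p)}{p-z},\qquad\frac\pi2\le\arg z<\pi,
\end{equation}
for the branch of the logarithm vanishing at $0$.

For $q\in L^2$, approximate by potentials in $C_0^\infty$ with the same norm.
The functions $a$ converge locally uniformly, and a subsequence of the measures converges vaguely.
So \eqref{rep} holds for $q$, with the same support condition and with $\mu(\mathbf C)\le M/2$.
For $z=iy$, $y>0$, the function $f(x)=e^{izx}\Psi_{11}(x)$ solves
\[ f'(x)=-iy\,q(x)\int_0^xe^{-2y(x-x')}\bar q(x')f(x')\,dx',\qquad f(0)=1. \]
The right side has $L^1$ norm at most $\frac M2\|f\|_{L^\infty}$.
Hence $a(iy)$ is a Lipschitz function of $q$ on the unit ball of $L^2$, uniformly in $y$.
By \eqref{asym} and density, $a(iy)\to e^{-iM/2}$ as $y\to\infty$.
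Comparison with \eqref{rep} gives $\mu(\mathbf C)=M/2$ again.

Therefore, for almost every $\xi<0$,
\[ \log a(\xi)+\frac{iM}2=i\int\frac{p\,d\mu(p)}{p-\xi-i0}. \]
Let $\xi\in[-2N,-N]$.
The part of $\mu$ outside $[-4N,-N/2]$ contributes $O(\int\min\{1,|p|/N\}\,d\mu)$, which tends to zero as $N\to\infty$.
By the weak $(1,1)$ inequality for the Cauchy transform of a measure, the remaining part exceeds $\varepsilon/2$ only on a set of measure
\[ O\bigl(\varepsilon^{-1}N\mu([-4N,-N/2])\bigr). \]
We divide by $N$ and sum over dyadic $N$ to finish the proof.
\end{pf}

\begin{pf}[Proof of Lemma~\ref{line}]
Let $g=|q_0|+|q_1|$ and $k(x)=e^{-|z||x|}$. By \eqref{off},
\[ |F^o|\le k*\bigl(|\lambda|g|F^d|+|E|\bigr)\le CA\|F^d\|_{L^\infty}+\|E\|_{L^1}. \]
So it suffices to estimate $F^d$. By \eqref{diag},
\begin{align*}
|F^d(x)|&\le|F(-\infty)|+CA\|E\|_{L^1}\\
&\quad+|z|\iint_{x'\le x}k(x'-y)g(x')g(y)|F^d(y)|\,dx'dy.
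\end{align*}
Let $\nu(x)=\int_{-\infty}^xg^2$ and $S=\sup_xe^{-\gamma\nu(x)}|F^d(x)|$, where $\gamma$ is a large absolute constant.
Choose $\eta$ with $16\gamma\eta^2\le1$.
By \eqref{local}, $\gamma\nu$ varies by at most one on intervals of length $\ell$.

We use $2g(x')g(y)\le g(x')^2+g(y)^2$.
The region $|x'-y|\le\ell$ then contributes at most
\[ C_0S\int_{-\infty}^{x+\ell}g^2e^{\gamma\nu}\,dy\le\frac{eC_0}\gamma Se^{\gamma\nu(x)}\le\frac14Se^{\gamma\nu(x)}, \]
since $C_0$ is an absolute constant independent of $\gamma$.
The region $|x'-y|>\ell$ contributes at most $CA^2e^{-|z|\ell}e^{4\gamma A^2}S$, which is at most $S/4$ if $\kappa$ is large.
Hence $S\le2|F(-\infty)|+CA\|E\|_{L^1}$, and the lemma follows because $\nu\le4A^2$.
\end{pf}

\end{document}
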